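\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sone}{{\mathbb S}^1}
\newcommand{\bz}{\bar z}
\newcommand{\bigO}{{\mathcal O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}

\title[Recovering Hamiltonians without normal forms]
{Recovering the Hamiltonian from trace coefficients without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of H\'eriveaux and Paul: near a
non-degenerate elliptic periodic trajectory, the Taylor series of the total
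symbol of a semiclassical Hamiltonian is determined by the Gutzwiller
coefficients of an explicit family of observables. The proof uses no Birkhoff
normal form and no eigenfunctions. It rests on the leading term of the trace
formula, the cyclicity of the trace and Duhamel's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The spectrum of a semiclassical Hamiltonian, averaged over windows of size
$\hbar$, carries information on the closed orbits of the classical flow, and
Gutzwiller's trace formula \cite{Gut} is the tool that extracts it. Let $X$ be
a compact manifold of dimension $n+1$. By an \emph{operator} we mean a
semiclassical pseudodifferential operator on $X$ whose symbol has an expansion
in nonnegative integer powers of $\hbar$. A \emph{Hamiltonian} is a
self-adjoint elliptic operator $H$ with proper principal symbol $H_p$. Let
$\gamma$ be a periodic trajectory on a regular level $H_p=E$, all of whose
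iterates are non-degenerate. We normalize its primitive period to be $1$.

The trace formula reads as follows (see \cite{PU,CRR,SZ}). Let $l\geq1$ be an
integer, let $\rho\in C_c^\infty(\R)$ be supported close enough to $l$, and put
$\psi(\lambda)=\int\rho(s)e^{is\lambda}ds$. For any operator $O$
microlocalized close enough to $\gamma$,
\begin{equation}\label{trace}
\Tr\Big(O\,\psi\Big(\frac{H-E}{\hbar}\Big)\Big)\sim
\Theta_l\sum_{k\geq0}a_k^l(O,\rho)\,\hbar^k .
\end{equation}
Here $\Theta_l$ is the phase factor, of modulus one, given by the action and
the Maslov index. The coefficients depend only on the germ of $\rho$ at $l$ and
on the germs of the symbols at $\gamma$, so they are defined for every $O$ by
inserting a cutoff. The first one is
\begin{equation}\label{azero}
a_0^l(O,\rho)=C_l\,\rho(l)\int_0^1o_0(\gamma(t))\,dt,\qquad
C_l=\frac{e^{il\bar c}}{|\det(1-P^l)|^{1/2}},
\end{equation}
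where $o_0$ is the principal symbol of $O$, $P$ is the linearized Poincar\'e
map, and $\bar c$ is the mean over $\gamma$ of the subprincipal symbol of $H$.

For $O=1$ and non-resonant $\gamma$, these coefficients determine the quantum
Birkhoff normal form of $H$. This is due to Guillemin \cite{Gu} and Zelditch
\cite{Ze} for the wave trace, and to Iantchenko, Sj\"ostrand and Zworski
\cite{ISZ} in the semiclassical case; see also \cite{GP}. The normal form only
describes $H$ up to conjugation. H\'eriveaux and Paul \cite{HP} showed that a
suitable family of observables determines the Taylor series of $H$ itself. Our
purpose is to give a simpler proof of their main theorem,
\cite[Theorem 1.4]{HP}. (Numbers refer to the arXiv version of \cite{HP}.)

\begin{definition}
The trajectory $\gamma$ is \emph{non-degenerate elliptic} if $P$ has
eigenvalues $e^{\pm i\theta_j}$, $1\le j\le n$, where
$\theta_1,\dots,\theta_n,\pi$ are real and linearly independent over
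$\mathbb Q$.
\end{definition}

\begin{definition}[Fermi coordinates]
Symplectic coordinates $(x,t,\xi,\tau)\in T^*(\R^n\times\Sone)$ near
$\gamma=\{x=\xi=\tau=0\}$, with $\Sone=\R/\Z$, are \emph{Fermi coordinates}
for $H$, with energy $E$ and angles $\theta\in\R^n$, if
\[
H_p=E+\tau+\sum_j\theta_j|z_j|^2+\bigO\big((|z|^2+|\tau|)^{3/2}\big),
\qquad z_j=\frac{x_j+i\xi_j}{\sqrt2}.
\]
\end{definition}

We fix such coordinates, and a microlocally unitary Fourier integral operator
quantizing them. Every operator then has a total Weyl symbol near $\gamma$,
which we simply call its \emph{symbol}.

\begin{definition}
The \emph{weight} of $f(t)\hbar^kz^\alpha\bz^\beta\tau^m$, where
$f\in C^\infty(\Sone)$, is $2k+|\alpha|+|\beta|+2m$. A \emph{polynomial} is a
finite sum of such terms. The Taylor series of a symbol at $\gamma$ is thus a
series of homogeneous polynomials.
\end{definition}

\begin{theorem}\label{main}
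Let $\gamma$ be non-degenerate elliptic and let $N\in\N$. Let
$O_{\alpha\beta p}$ and $O_q$ be any operators whose symbols have Taylor series
\begin{equation}\label{obs}
\begin{aligned}
O_{\alpha\beta p}&:\quad e^{-2\pi ipt}z^\alpha\bz^\beta
 +\text{terms of weight}>|\alpha|+|\beta|,\\
O_q&:\quad e^{-2\pi iqt}\tau+\text{terms of weight}>2,
\end{aligned}
\end{equation}
the indices being subject to
\begin{enumerate}
\item $\alpha,\beta\in\N^n$ and $|\alpha|+|\beta|\leq N$,
\item $\alpha_j\beta_j=0$ for $j=1,\dots,n$,
\item $p\in\Z$ and $q\in\Z\setminus\{0\}$.
\end{enumerate}
Then their coefficients $a_k^l$, for $k\leq N-1$ and $l\geq1$, determine all
the terms of weight at most $N$ in the symbol of $H$.

More precisely, let $H'$ be a second Hamiltonian with the same Fermi
coordinates, energy and angles, and with $|\bar c-\bar c'|<2\pi$. For each
$l\geq 1$ fix one test function $\rho_l$ such that
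\begin{equation}\label{rhol}
\rho_l(s)=(s-l)^j\ \text{ near }l,\qquad\text{where $l/2^j$ is an odd integer}.
\end{equation}
If the numbers $a_k^l(O_{\alpha\beta p},\rho_l)$ and $a_k^l(O_q,\rho_l)$,
$k\le N-1$, are the same for $H$ and $H'$, then the symbol of $H'-H$ has no
term of weight at most $N$.
\end{theorem}

\begin{remark}
The observables and the recovered terms are those of \cite[Theorem 1.4]{HP},
where the coefficients with $k\leq N$ are used. The proof given there starts
from a symbol whose subprincipal part vanishes on $\gamma$. We allow any
subprincipal symbol, and only ask that a branch of $\bar c$ modulo $2\pi$ be
chosen, as one does for the angles. This choice cannot be avoided
(Proposition \ref{branch}).
\end{remark}

\begin{remark}
As in \cite{CRR,ISZ}, we regard $a_k^l(O,\cdot)$ as a distribution in $\rho$.
The test function is not specified in \cite[(1.3)]{HP}, but in
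\cite[\S2.2]{HP} it is taken with $\rho=1$ near $l$. If only such functions are
allowed, at the single energy $E$, the statement fails for $N\geq4$
(Proposition \ref{flat}). They do suffice if the energy may vary at scale
$\hbar$: replacing $E$ by $E+\hbar\lambda$ in the left side of \eqref{trace}
multiplies $\rho$ by $e^{-is\lambda}$, and derivatives in $\lambda$ then yield
\eqref{rhol}.
\end{remark}

The proof in \cite{HP} has three stages. One constructs the quantum normal form
and the conjugating operator, one extracts matrix elements in the Hermite basis
from the trace, and one recovers the conjugating operator from these. The
normal form itself is supplied by the inverse result of \cite{ISZ,GP}. None of
this is needed here. \textbf{Proposition \ref{leading}} gives the first term of
the trace for an observable vanishing on $\gamma$ to any order, as a Gaussian
average. \textbf{Proposition \ref{compare}} deduces the first term by which the
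traces of two Hamiltonians differ. It is linear in the first term by which
their symbols differ, and \textbf{Proposition \ref{injective}} shows that this
linear map is injective. Besides \eqref{trace}--\eqref{azero}, we use only the
standard semiclassical calculus, including Egorov's theorem \cite{Zw}, and
Kronecker's density theorem.

Several ideas are borrowed. The grading by weight is used in \cite{GP,HP}, and
the pairing of each observable with one Fourier mode comes from \cite{HP}.
Kronecker's theorem plays the same role in \cite{ISZ,HP}. Obtaining Gaussian
averages from the cyclicity of the trace is Gaudin's proof of Wick's theorem
\cite{Ga}. Inductions in which the first unknown Taylor coefficient enters
linearly are familiar at the bottom of a well \cite{GU,CG}, where Hezari
\cite{He} also replaces the normal form by a perturbative expansion of the
trace.

Section \ref{proof} contains the whole proof of Theorem \ref{main}. Appendix
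\ref{app}, which the proof does not use, justifies the two remarks above.

\section{Recovering the Hamiltonian by comparison of traces}\label{proof}

We begin with a reduction and some notation. Let $f\in C_c^\infty(\R)$ be real,
with $f(\lambda)=\lambda$ near $E$. Replacing $H$ by $f(H)$ does not change the
symbol near $\gamma$. Nor does it change \eqref{trace}, because
$O=O\chi(H)+\bigO(\hbar^\infty)$ in trace norm for some $\chi$ supported where
$f(\lambda)=\lambda$. So we may assume that $H$ and $H'$ are bounded and
compactly microlocalized.

For $a$ supported near $\gamma$, let $\Op(a)$ be the operator with symbol $a$.
Symbols compose by the Moyal product
\[
a\star b=a\exp\Big(\frac\hbar2\sum_j\big(
\overleftarrow{\partial}_{\!z_j}\overrightarrow{\partial}_{\!\bz_j}
-\overleftarrow{\partial}_{\!\bz_j}\overrightarrow{\partial}_{\!z_j}\big)
+\frac{i\hbar}2\big(
\overleftarrow{\partial}_{\!t}\overrightarrow{\partial}_{\!\tau}
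-\overleftarrow{\partial}_{\!\tau}\overrightarrow{\partial}_{\!t}\big)\Big)b,
\]
under which weights add. Let $\Psi_w$ be the space of operators whose symbol
has no term of weight less than $w$ (all operators, if $w\le 0$). For
$A\in\Psi_w$, let $\sigma_w(A)$ be the part of weight $w$. Then
$\Psi_w\Psi_{w'}\subset\Psi_{w+w'}$ and
$\sigma_{w+w'}(AB)=\sigma_w(A)\star\sigma_{w'}(B)$. An element of $\Psi_w$ with
zero principal symbol lies in $\hbar\Psi_{w-2}$.

We have $H-E\in\Psi_2$, and we write
\[
K=\sigma_2(H-E)=\tau+\sum_j\theta_j|z_j|^2+\hbar c(t).
\]
The mean of $c$ is $\bar c$, up to an additive constant depending only on the
chosen quantization. Call a polynomial \emph{reduced} if it does not contain
$\tau$. The $m$-th Moyal power $K^m$ is monic of degree $m$ in $\tau$, so every
polynomial can be written in a unique way as $b=\sum_mb_m\star K^m$ with
reduced $b_m$. We set
\[
b^s=\sum_m(b_m\circ R_s)\star K^m,\qquad
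R_s(t,z)=(t+s,e^{-is\theta_1}z_1,\dots,e^{-is\theta_n}z_n).
\]
Finally let $U(s)=e^{is(H-E)/\hbar}$ and $A^s=U(s)AU(-s)$. By Egorov's theorem,
if $A$ is a compactly microlocalized operator, then so is $A^s$, and it depends
smoothly on $s$.

\begin{lemma}\label{egorov}
If such an $A$ lies in $\Psi_w$, then $A^s\in\Psi_w$ and
$\sigma_w(A^s)=\sigma_w(A)^s$.
\end{lemma}

\begin{proof}
Suppose that $A^s\in\Psi_{w'}$ for all $s$, which is true for $w'=0$. The
Heisenberg equation gives
$\partial_s\sigma_{w'}(A^s)=\frac i\hbar[K,\sigma_{w'}(A^s)]_\star$. For
reduced $b$ we have $\frac i\hbar[K,b]_\star=\partial_s(b\circ R_s)|_{s=0}$,
and $K$ commutes with $K^m$. Hence $\sigma_{w'}(A^s)=\sigma_{w'}(A)^s$. If
$w'<w$ this vanishes, and we can repeat the argument with $w'+1$.
\end{proof}

\subsection{Computation of the leading term of the trace}

Fix $l\geq1$, a small open interval $J\ni l$ on whose closure
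$e^{is\theta_j}\neq1$ for all $j$, and a small neighborhood $\Omega$ of
$\gamma$. An \emph{amplitude} is a smooth family of operators $A=A(s)$,
compactly supported in $s\in J$ and compactly microlocalized in $\Omega$. We
put
\[
T(A)=\int\Tr\big(A(s)U(s)\big)\,ds .
\]
The trace norm of $A(s)$ gives the crude bound $T(A)=\bigO(\hbar^{-n-1})$. If
$a$ is the principal symbol of $A$, the trace formula gives
\begin{equation}\label{gutz}
T(A)=\Theta_lC_l\int_0^1a(l,\gamma(t))\,dt+\bigO(\hbar).
\end{equation}
Indeed, for $A=\rho(s)O$ this follows from \eqref{trace}--\eqref{azero}. By the
Banach--Steinhaus theorem, the remainder is controlled by finitely many
seminorms of $\rho$ and of the symbol of $O$. A Fourier expansion in $s$ then
gives \eqref{gutz} in general, uniformly on bounded sets of amplitudes.

Integration by parts in $s$ and the cyclicity of the trace give two exact
identities, in which $Z$ is any compactly microlocalized operator:
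\begin{equation}\label{ward}
T\big(A(H-E)\big)=T(i\hbar\,\partial_sA),\qquad T(ZA)=T(AZ^s).
\end{equation}

Let $\kappa_j(s)=\frac i2\cot(s\theta_j/2)$. On reduced polynomials we define a
Gaussian average, linear over $\mathbb C[\hbar]$, by
\begin{equation}\label{gauss}
\big\langle f(t)z^\alpha\bz^\beta\big\rangle_l
=\delta_{\alpha\beta}\,\alpha!\,\big(\hbar\kappa(l)\big)^\alpha
\int_0^1f(t)\,dt .
\end{equation}
For polynomials depending smoothly on $s$ we put
\begin{equation}\label{defL}
L_l\Big(\sum_mb_m(s)\star K^m\Big)
=\sum_m(i\hbar)^m\big\langle\partial_s^mb_m(l)\big\rangle_l .
\end{equation}
If $b$ is homogeneous of weight $w$, then $L_l(b)$ is a constant times
$\hbar^{w/2}$.

\begin{proposition}\label{leading}
For every amplitude $A\in\Psi_w$,
\[
T(A)=\Theta_lC_l\,L_l\big(\sigma_w(A)\big)+\bigO(\hbar^{(w+1)/2}).
\]
\end{proposition}

The order of magnitude comes from the following lemma, which does not use the
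trace formula.

\begin{lemma}\label{gain}
For every amplitude $A\in\Psi_w$, $w\geq1$, there is an amplitude
$\tilde A\in\Psi_{w-2}$ such that $T(A)=\hbar\,T(\tilde A)$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_{2n}$ be compactly microlocalized operators with symbols
$z_1,\dots,z_n$, $\bz_1,\dots,\bz_n$ near $\gamma$. Let $y_j$ be the principal
symbol of $Z_j^s-Z_j$, and let $\eta=H_p-E$. Near $\gamma$ we have
$y_{n+j}=\bar y_j$ for $j\le n$ and, by Lemma \ref{egorov},
\[
y_j=(e^{-is\theta_j}-1)z_j+\bigO(|z|^2+|\tau|),\qquad
\eta=\tau+\bigO(|z|^2+\tau^2).
\]
So, for small $\Omega$, the functions $(s,t,y_1,\dots,y_n,\eta)$ are
coordinates on $J\times\Omega$, and $|y|^2+|\eta|$ is comparable to
$|z|^2+|\tau|$.

The principal symbol $a$ of $A$ is therefore $\bigO((|y|^2+|\eta|)^{w/2})$. By
Taylor's formula it is a finite sum of monomials $y^\mu\eta^m$, with
$\mu\in\N^{2n}$ and $|\mu|+2m\geq w$, multiplied by smooth functions. After
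multiplying by a cutoff equal to $1$ on the support of $a$, these functions are
compactly supported in $J\times\Omega$. As $w\geq1$, we can take one factor out
of each monomial. Applying $\Op$ to the cofactors, we get
\[
A=\sum_{j=1}^{2n}A_j(Z_j^s-Z_j)+B(H-E)+\hbar D
\]
with amplitudes $A_j\in\Psi_{w-1}$ and $B\in\Psi_{w-2}$. The remainder
$\hbar D$ and the commutators $[Z_j,A_j]$ lie in $\Psi_w$ and have zero
principal symbol, so they lie in $\hbar\Psi_{w-2}$. By \eqref{ward} we can take
$\tilde A=\hbar^{-1}\sum_j[Z_j,A_j]+i\partial_sB+D$.
\end{proof}

This construction is uniform when $A$ and $H$ depend smoothly on parameters in
a compact set, with $K$ fixed. Iterating it and then applying \eqref{gutz}, we
obtain
\begin{equation}\label{size}
T(A)=\bigO(\hbar^{w/2})\qquad\text{for every amplitude }A\in\Psi_w .
\end{equation}

\begin{proof}[Proof of Proposition \ref{leading}]
By \eqref{size}, the class of $T(A)$ modulo $\bigO(\hbar^{(w+1)/2})$ depends
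only on $\sigma_w(A)$. Write $b\equiv b'$ when two polynomials of weight $w$,
compactly supported in $s\in J$, give the same class. The first identity in
\eqref{ward} shows that $b_m\star K^m\equiv(i\hbar\partial_s)^mb_m$. So it is
enough to treat reduced polynomials.

Let $b$ be reduced, of weight $w-1$. The second identity in \eqref{ward} and
Lemma \ref{egorov} give $z_j\star b\equiv e^{-is\theta_j}\,b\star z_j$, that is
\[
(1-e^{-is\theta_j})\,z_jb\equiv
-\frac\hbar2(1+e^{-is\theta_j})\,\partial_{\bz_j}b .
\]
We apply this to $b/(1-e^{-is\theta_j})$, and argue in the same way with
$\bz_j$. The result is
\[
z_jb\equiv\hbar\kappa_j(s)\,\partial_{\bz_j}b,\qquad
\bz_jb\equiv\hbar\kappa_j(s)\,\partial_{z_j}b .
\]
Removing the factors $z_j$ one at a time, and then any remaining $\bz_j$, we
find
\[
f(s,t)\hbar^kz^\alpha\bz^\beta\equiv
\delta_{\alpha\beta}\,\alpha!\,\big(\hbar\kappa(s)\big)^\alpha f(s,t)\hbar^k .
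\]
The right side is $\hbar^{w/2}$ times a function of $(s,t)$, and \eqref{gutz}
gives \eqref{gauss}.
\end{proof}

\subsection{Comparing the traces of two Hamiltonians}

Let $T'$ be the functional $T$ associated with $H'$.

\begin{proposition}\label{compare}
Suppose that $V=H'-H\in\Psi_r$ with $r\geq3$. Put $v=\sigma_r(V)$ and
$g(s)=\int_0^sv^{s'}ds'$. Then, for every amplitude $A\in\Psi_w$,
\[
T'(A)-T(A)=\frac i\hbar\,\Theta_lC_l\,L_l\big(\sigma_w(A)\star g\big)
+\bigO(\hbar^{(w+r-1)/2}).
\]
\end{proposition}

\begin{proof}
For $0\le u\le1$, let $U_u$ and $T_u$ correspond to $H+uV$. All these operators
have the same $K$. Duhamel's formula reads
\[
\partial_uU_u(s)=\frac i\hbar\,G_u(s)U_u(s),\qquad
G_u(s)=\int_0^sU_u(s')VU_u(-s')\,ds' .
\]
By Lemma \ref{egorov}, $G_u\in\Psi_r$ and $\sigma_r(G_u)=g$ for every $u$.
We have $T_u(A)=T(A)+\frac i\hbar\int_0^uT_{u'}(AG_{u'})\,du'$. Iterating this
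$M$ times gives
\[
T'(A)-T(A)=\sum_{j=1}^{M}\Big(\frac i\hbar\Big)^j
\int_{1\geq u_1\geq\dots\geq u_j\geq0}
T^{(j)}(AG_{u_1}\cdots G_{u_j})\,du_1\cdots du_j ,
\]
where $T^{(j)}=T$ for $j<M$ and $T^{(M)}=T_{u_M}$.

Lemma \ref{gain} for $H+u_MV$ and the crude bound show that the last term is
$\bigO(\hbar^{(w+M(r-2))/2-n-1})$, which is negligible for large $M$. By
\eqref{size}, the terms with $2\leq j<M$ are $\bigO(\hbar^{(w+j(r-2))/2})$, and
$j(r-2)\geq r-1$. Proposition \ref{leading} evaluates the term $j=1$.
\end{proof}

\subsection{Recovering the symbol from the Gaussian averages}

What remains is algebra. Below, $o$ denotes one of the leading monomials in
\eqref{obs}, and $e_q=e^{-2\pi iqt}$.

\begin{proposition}\label{injective}
Let $v$ be a homogeneous polynomial of weight $r\leq N$, and let
$g(s)=\int_0^sv^{s'}ds'$. If $L_l(\rho_l\,o\star g)=0$ for all $l\geq1$ and all
$o$, then $v=0$.
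\end{proposition}

\begin{proof}
First let $o=e_pz^\alpha\bz^\beta$. For reduced $b$, let $\Pi_ob$ be the part
of its Fourier--Taylor expansion made of the monomials
$\hbar^ke^{2\pi ipt}z^\mu\bz^\nu$ with $\nu-\mu=\alpha-\beta$. We use the
following lemma, proved below.

\begin{lemma}\label{kronecker}
We have $\langle o\star b\rangle_l=\langle o\star\Pi_ob\rangle_l$. If this
vanishes for all $l$ in an infinite arithmetic progression, then $\Pi_ob=0$.
\end{lemma}

Write $v=\sum_mv_m\star K^m$. The map $R_s$ preserves both $\star$ and
$\langle\cdot\rangle_l$, and $o\circ R_{-s}=e^{i\omega s}o$ with
$\omega=2\pi p+\theta\cdot(\alpha-\beta)$. Hence
$\langle o\star(v_m\circ R_s)\rangle_l=e^{i\omega s}\langle o\star v_m\rangle_l$,
and the hypothesis becomes
\begin{equation}\label{system}
\sum_m(i\hbar)^m\,(\rho_l\,\varepsilon)^{(m)}(l)\,\langle o\star v_m\rangle_l=0,
\qquad\varepsilon(s)=\int_0^se^{i\omega s'}ds' .
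\end{equation}
By the independence of $\theta_1,\dots,\theta_n,\pi$, the order of vanishing of
$\varepsilon$ at every positive integer is $d=1$ if $\alpha=\beta=0$ and
$p\neq0$, and is $d=0$ otherwise.

We claim that $\Pi_ov_m=0$ for all $m\geq d$. If not, let $m\ge d$ be the
largest index with $\Pi_ov_m\neq0$, and let $l$ be an odd multiple of
$2^{m-d}$. Then $\rho_l\,\varepsilon$ vanishes at $l$ to order exactly $m$, so
\eqref{system} reduces to $\langle o\star v_m\rangle_l=0$. This contradicts
Lemma \ref{kronecker}.

Any difference $\nu-\mu$ occurring in $v_m$ equals $\alpha-\beta$, where
$\alpha$ and $\beta$ are its positive and negative parts, and these satisfy
conditions (1) and (2). The claim thus shows that $v=v_0$ and that
$v=\sum_{q\neq0}\Pi_{e_q}v$. In other words, $v$ depends only on $t$, $\hbar$
and the $|z_j|^2$, and has mean zero in $t$. So $g(s)$ is reduced, $g(l)=0$ and
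$\partial_sg(l)=v$.

Now let $o=e_q\tau$ with $q\neq0$. Then $o\star g(s)=(e_qg(s))\star K+b(s)$,
where $b(s)$ is reduced, and $b(l)=0$ because $g(l)=0$. For odd $l$ we have
$\rho_l=1$ near $l$, so that
\[
0=L_l(\rho_l\,o\star g)=i\hbar\,\langle e_q\star v\rangle_l .
\]
Lemma \ref{kronecker} gives $\Pi_{e_q}v=0$ for every $q\neq0$. Hence $v=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kronecker}]
On reduced polynomials the Moyal product involves no derivative in $t$, and it
removes the factors $z_j$ and $\bz_j$ in pairs. By \eqref{gauss} this proves
the first assertion. It also shows that
$o\star\Pi_ob=\sum_\mu F_\mu(\hbar)z^\mu\bz^\mu$, a finite sum, whence
\[
\langle o\star b\rangle_l=\sum_\mu F_\mu(\hbar)\,\mu!\,
\big(\hbar\kappa(l)\big)^\mu .
\]
As $l$ runs over an infinite arithmetic progression, the points $l\theta$ are
dense in $(\R/2\pi\Z)^n$ by Kronecker's theorem. So the points $\kappa(l)$ are
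dense in $(i\R)^n$. If the averages vanish, all the $F_\mu$ therefore vanish,
that is $o\star\Pi_ob=0$. The part of highest degree in $(z,\bz)$ of this
product is the ordinary product of $o$ with the part of highest degree of
$\Pi_ob$. Hence $\Pi_ob=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $H'-H\in\Psi_2$, we may assume $N\geq2$. For each $l$ we cut off $\rho_l$
and the observables $O$ so that $\rho_lO$ is an amplitude. This does not affect
the coefficients.

We start with weight $2$. By \eqref{azero}, $a_0^1(O_{000},\rho_1)=C_1$. So
$e^{i\bar c}=e^{i\bar c'}$, and hence $\bar c=\bar c'$ and $C_l=C_l'$ for all
$l$. Next,
\begin{equation}\label{tau}
e_q\tau=e_q\star K-e_q\Big(\sum_j\theta_j|z_j|^2+\pi q\hbar+\hbar c(t)\Big),
\end{equation}
so Proposition \ref{leading} gives
\[
a_1^1(O_q,\rho_1)=-C_1\int_0^1e^{-2\pi iqt}c(t)\,dt\qquad(q\neq0).
\]
The same holds for $H'$. Thus $c$ and $c'$ have the same Fourier coefficients,
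and $H'-H\in\Psi_3$. Proposition \ref{compare} with $w=0$ now gives
$T'(A)-T(A)=\bigO(\hbar^{1/2})$. The action of $\gamma$ is the same for $H$ and
$H'$, so $\Theta_l'/\Theta_l$ does not depend on $\hbar$, and \eqref{gutz}
shows that $\Theta'_l=\Theta_l$.

Suppose now that $H'-H\in\Psi_r$ with $3\leq r\leq N$, and let $v$ and $g$ be
as in Proposition \ref{compare}. Let $O$ be one of the observables, with
leading monomial $o$ of weight $w\leq N$. By hypothesis
$T'(\rho_lO)-T(\rho_lO)=\bigO(\hbar^N)$. In Proposition \ref{compare}, the
quantity $\hbar^{-1}L_l(\rho_l\,o\star g)$ is a constant times
$\hbar^{(w+r-2)/2}$, and $(w+r-2)/2\leq N-1$. So this constant is zero, for
every $l$ and every $o$. By Proposition \ref{injective}, $v=0$, that is
$H'-H\in\Psi_{r+1}$. By induction, $H'-H\in\Psi_{N+1}$.
\end{proof}

\appendix

\section{Choosing the test functions and the subprincipal phase}\label{app}

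\subsection{The test functions}

\begin{proposition}\label{flat}
Let $f$ be an increasing diffeomorphism of $\R$, equal to
$\lambda+(\lambda-E)^2$ near $E$ and to $\lambda$ outside a compact set. The
symbols of $H$ and $H'=f(H)$ agree up to weight $3$ and differ at weight $4$.
Yet if $\rho=1$ near $l$, then $H$ and $H'$ have the same coefficients
$a_k^l(O,\rho)$ for all $k$ and all $O$.
\end{proposition}

\begin{proof}
We have $H'-H\in\Psi_4$ and $\sigma_4(H'-H)=K^2\neq0$. Put
$\Lambda=(H-E)/\hbar$. Since $\psi$ is a Schwartz function, Taylor's formula
gives, in operator norm,
\[
\psi\Big(\frac{H'-E}\hbar\Big)\sim
\sum_{k\geq0}\frac{\hbar^k}{k!}\,\Lambda^{2k}\psi^{(k)}(\Lambda).
\]
The function $\lambda^{2k}\psi^{(k)}(\lambda)$ corresponds to the test function
$(i\partial_s)^{2k}\big((is)^k\rho\big)$. For $k\geq1$ this vanishes near $l$,
so only the term $k=0$ contributes to \eqref{trace}.
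\end{proof}

\subsection{The subprincipal phase}

\begin{proposition}\label{branch}
Suppose that, near $\gamma$, the symbol of $H$ is
$E+\tau+\sum_j\theta_j|z_j|^2$ and the symbols of the observables are the
leading monomials in \eqref{obs}. Then $H$ and $H+2\pi\hbar$ have the same
coefficients for all these observables and all $\rho$.
\end{proposition}

\begin{proof}
Passing to $H+2\pi\hbar$ amounts to multiplying $\rho$ by $e^{2\pi is}$. Near
$\gamma$, each observable $O\neq O_{000}$ is a constant multiple of
$\hbar^{-1}[H,O]$, so its coefficients vanish for every $\rho$. For $O_{000}$,
apply the second identity in \eqref{ward} to $Z$ and $A$ with symbols
$e^{2\pi it}$ and $\rho(s)e^{-2\pi it}$ near $\gamma$. There $Z^s=e^{2\pi is}Z$,
so $a_k^l(O_{000},\rho)=a_k^l(O_{000},e^{2\pi is}\rho)$.
\end{proof}

The condition $|\bar c-\bar c'|<2\pi$ can be dropped if the observable $O_q$
with $q=0$ is added to the family. Indeed, \eqref{tau} and Proposition
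\ref{leading} give
$a_1^1(O_0,\rho_1)=-C_1\big(\theta\cdot\kappa(1)+\int_0^1c(t)\,dt\big)$.

\end{document}
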